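# Selection Rule and Exact Rate for Noisy Sweeps Through Multiple Attractor Bifurcations

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a piecewise smooth map is swept at speed $v$ through a border collision that creates several attractors, bounded noise of amplitude $\epsilon$ decides which one the orbit follows. We prove that each attractor $A$ is reached with probability $\exp\{-(\epsilon/v)[I(A)+o(1)]\}$ as $\epsilon$ and $v/\epsilon$ tend to zero, and we give a variational formula for the finite constant $I(A)$. The result holds in any dimension, for any number of periodic or chaotic attractors, and with nonlinear terms retained. A pairwise comparison of noise thresholds identifies the attractors with $I=0$. The two-state rate equation used previously gives a lower bound on the probability, and its exponent can be too large by any factor.

---

A continuous map whose derivative jumps across a surface, the *border*, can bifurcate when a fixed point reaches that surface [1]. Such a *border collision* may create several attractors that grow out of a single point [2,3]. Dutta, Nusse, Ott and Yorke [3] argued that arbitrarily weak noise then makes the outcome of a sweep of the parameter $\mu$ unpredictable, and that predictability returns as the speed $v$ tends to zero. They considered two attractors $A$ and $B$, with hopping out of $A$ ending at $\mu_A$ and hopping out of $B$ ending at $\mu_B>\mu_A$. Assuming a two-state rate equation with hopping rate $\lambda_{BA}$, they found that the probability $b$ of ending on $B$ obeys, to leading order,

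$$\ln b\simeq-\frac1v\int_{\mu_A}^{\mu_B}\lambda_{BA}(\mu)\,d\mu. \tag{1}$$

They supported this by simulation. It has since been shown that a border collision can create infinitely many periodic attractors [4], or any number of chaotic ones [5]. Invariant sets and escape under bounded noise of fixed amplitude have also been studied [6–8]. We know of no proof of (1), and of no result on which of three or more attractors a sweep selects.

In this letter we derive the selection law directly from the map. We assume no reduction to finitely many states, no hyperbolicity and no spectral gap.

The main point is that the probability of reaching an attractor is set by the cheapest way of *keeping it reachable*. The orbit need not wait near that attractor, as (1) supposes. It may wait elsewhere and move over late in the sweep. Costs for resting in the classes of a reducible chain appear in the work of Dietz and Sethuraman [9] on finite chains with converging transition matrices. Here the state space is continuous, and the classes change during the sweep.

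We consider

$$x_{n+1}=f(x_n,\mu_n)+\epsilon\xi_n,\qquad \mu_n=\mu_0+nv,\qquad x_n\in\mathbb R^N, \tag{2}$$

under three hypotheses.

- **(H1)** $f$ is continuous and $f(x,\mu)=G(x,\mu)+o(|x|+|\mu|)$, where $G$ is Lipschitz and $G(\lambda x,\lambda\mu)=\lambda G(x,\mu)$ for $\lambda\ge0$.
- **(H2)** Every orbit of $g=G(\cdot,0)$ tends to $0$.
- **(H3)** The $\xi_n$ are independent, with a common log-concave density $\rho$ of bounded support. The interior $U$ of the support contains $0$.

Hypothesis (H1) covers the canonical form of [1] in every dimension, and also several borders meeting at one point. Hypothesis (H3) covers uniform noise on any convex body around $0$, including the square and the disk used in [3]. We set $\rho=0$ outside $U$, and fix $\gamma>0$ such that $U$ contains the closed ball of radius $\gamma$.

A representative example is the canonical form of the circuit in [3],

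$$G(x,y,\mu)=(\tau(x)x+y+\mu,\,-0.3x),\qquad \tau(x)=\begin{cases}0.7,&x\le0,\\-2,&x>0.\end{cases} \tag{3}$$

To check (H2), put $q_n=x_n^2-0.7x_nx_{n-1}+0.3x_{n-1}^2$, which is positive definite. At $\mu=0$,

$$q_{n+1}=0.3q_n+5.4\max(x_n,0)\,(x_n+0.3x_{n-1}).$$

The last term is at most $16.2q_n$. When it is positive, $x_{n+1}$, $x_{n+2}$ and $x_{n+3}$ are all negative, so $q_{n+4}\le16.5\,(0.3)^3q_n<q_n/2$. At all other steps $q_{n+1}\le0.3q_n$. Hence $q_n\to0$.

Returning to the general case, let $F=G(\cdot,1)$. An *attractor* is a chain transitive set $A=\bigcap_nF^n(T)$, where $T$ is compact and $F(T)\subset\operatorname{int}T$. Chain transitive means that any two of its points are joined by pseudo-orbits with arbitrarily small errors. A dense orbit suffices.

The sweep starts at $\mu_0\in[-\bar\mu,0]$ with $|x_0|\le K_0(|\mu_0|+\epsilon)$, for instance on the incoming fixed point. It stops at the last step with $\mu_n\le\bar\mu$. Here $K_0$ is any constant, and $\bar\mu$ is a small constant chosen below. Let $\mathcal P(A)$ be the probability that $x_n/\mu_n\in T$ at the last step. Throughout, "the limit" means

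$$\epsilon\to0,\qquad \eta=v/\epsilon\to0,$$

with no relation between the two. All estimates are uniform in the starting data, and $C$ denotes positive constants independent of $\epsilon$ and $\eta$.

We first confine the orbit. By (H2), homogeneity and compactness of the unit sphere, there is a $k$ with $|g^k(x)|\le|x|/2$. Put $\theta=2^{-1/k}$ and $V(x)=\sum_{0\le n<k}\theta^{-n}|g^n(x)|$. Then $V$ is Lipschitz, is comparable to $|x|$, and satisfies $V\circ g\le\theta V$. Near the origin, (H1) gives $V(x_{n+1})\le\theta'V(x_n)+C(|\mu_n|+\epsilon)$ with $\theta'<1$. For small $\bar\mu$, $\epsilon$ and $\eta$, induction yields

$$|x_n|\le K(|\mu_n|+\epsilon), \tag{4}$$

with $K$ independent of $\bar\mu$.

For $\mu_n>0$ put $z_n=x_n/\mu_n$, and call $s_n=\mu_n/\epsilon$ the *stage*. The stage advances by $\eta$ per step, and

$$z_{n+1}=F(z_n)+e_n(z_n)+\xi_n/s_{n+1},\qquad e_n(z)=\frac{f(\mu_nz,\mu_n)}{\mu_{n+1}}-F(z). \tag{5}$$

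In the limit, $e_n\to0$ uniformly for bounded $z$ and for stages in compact subsets of $(0,\infty)$. Let $Q_n$ be the transition kernel of (5). Let $P_s$ be the kernel of the frozen chain $z\mapsto F(z)+\xi/s$.

A move from $y$ to $z$ is an *$s$-step* if $z-F(y)\in U/s$. An *$s$-path* consists of one or more $s$-steps. Define the threshold

$$\sigma(y,z)=\sup\{s:\text{there is an $s$-path from $y$ to $z$}\}.$$

Its reciprocal is a two-point version of McGehee's intensity of attraction [10]. Since $U$ is open and convex, an $s$-path exists exactly when $s<\sigma(y,z)$. Moving the endpoints of a path changes only its first and last steps, so $1/\sigma$ is continuous. Moreover,

$$\sigma(y,z)\ge\min\{\sigma(y,u),\sigma(u,z)\},\qquad \sigma(y,z)\ge\frac{\gamma}{\operatorname{Lip}G+|z|+1}. \tag{6}$$

For the second bound, use the noise to cancel $F-g$, follow $g$ nearly to the origin, and then jump to $z$. The function $V$ also shows that the $s$-paths from a bounded set stay in a bounded set.

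If $y$ lies in the basin of $A$ and $a\in A$, then $\sigma(y,a)=\infty$. Thus $\sigma(z,A)=\sigma(z,a)$ and $\sigma(A,z)=\sigma(a,z)$ do not depend on the choice of $a\in A$.

Fix $S\ge1$ with $F(T)+U/S\subset T$. By (4) and (H1), we can choose $\bar\mu$ so that, in the limit, $|e_n(z_n)|\le\gamma/(2S)$ whenever $s_n\ge2S$. By convexity, (5) is a $t$-step when $|e_n|\le\gamma(1/t-1/s_{n+1})$. We obtain:

**(∗)** *For fixed $0<t\le S$ and $\delta>0$, in the limit every step of the orbit after stage $t+\delta$ is a $t$-step. In particular, the orbit cannot leave $T$ after stage $2S$.*

The next lemma lets a small change of stage absorb every error. Put $c=N+\ln(\sup\rho/\min_{|u|\le\gamma}\rho)$, so that $c=N$ for uniform noise.

**Lemma 1.** *If $0<t<s$ and $|y-y'|\le\gamma(1/t-1/s)$, then the law of $y+\xi/s$ is at most $(s/t)^c$ times the law of $y'+\xi/t$.*

*Proof.* Put $\lambda=t/s$ and $u_0=(y-y')/(1/t-1/s)$, so that $|u_0|\le\gamma$. Then $t(u-y')=\lambda s(u-y)+(1-\lambda)u_0$. Log-concavity gives

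$$\rho(t(u-y'))\ge\rho(s(u-y))\,[\rho(u_0)/\sup\rho]^{1-\lambda}.$$

Now use $1-\lambda\le\ln(s/t)$ and insert the normalizing factors $t^N$ and $s^N$. ∎

Thus, for bounded $z$ and stages in a compact subinterval of $(t,t')$, we have in the limit

$$(s_{n+1}/t')^cP_{t'}(z,\cdot)\le Q_n(z,\cdot)\le(s_{n+1}/t)^cP_t(z,\cdot). \tag{7}$$

**Lemma 2.** *Let $Z$ be bounded, with $\sigma(y,z)\ge t'>t>0$ for all $y\in Z$, and let $O$ be an open ball about $z$. There are $L$ and $\pi>0$ such that $\max_{1\le l\le L}P_t^l(y,O)\ge\pi$ for all $y\in Z$.*

*Proof.* By continuity, each $y\in\overline Z$ has a $t$-path to $z$. Nearby paths are also $t$-paths, so $P_t^l(y,O)>0$ for some $l$. This function of $y$ is lower semicontinuous by Fatou's lemma, and $\overline Z$ is compact. ∎

Let $J$ be a compact subinterval of $(0,t')$, and take $t$ between $\max J$ and $t'$. By (7), whenever the swept orbit is in $Z$ at a stage in $J$, its chance of entering $O$ within $L$ steps is bounded below. Hence

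$$\Pr\{\text{the orbit stays in $Z\setminus O$ throughout $J$}\}\le e^{-C/\eta}. \tag{8}$$

The same holds for finitely many pairs $(Z,O)$, with $Z$ and $O$ replaced by their unions.

We can now say which attractor is selected.

**Theorem 1.** *Assume (H1)–(H3).*

*(a) If $\sigma(z,A)<\sigma(A,z)$ for some $z$, then $\mathcal P(A)\le e^{-C/\eta}$ in the limit.*

*(b) Suppose that $F$ has finitely many attractors $A_1,\dots,A_m$ and that the union of their basins is dense. Put $\sigma_{jk}=\sigma(A_j,A_k)$, and call $A_j$ a winner if $\sigma_{kj}\ge\sigma_{jk}$ for all $k$. A winner exists. It is unique if $\sigma_{jk}\ne\sigma_{kj}$ for all $j\ne k$. A unique winner $A$ satisfies $\mathcal P(A)\ge1-e^{-C/\eta}$ in the limit.*

For $m=2$ this is the rule of [3], with $\mu_A=\epsilon\sigma(A,B)$. For general $m$ it has the form of Schulze's voting rule [11], and the transitivity argument below is his.

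*Proof.* (a) The point $z$ is not in $T$, so $\sigma(A,z)\le S$. After stage $\sigma(z,A)$ the orbit lies in a fixed ball $Z$, by (4). Take a finite set $\mathcal N$ that is $\gamma/S$-dense in $F(Z)$. Every $y\in Z$ then has an $S$-step to some $u\in\mathcal N$.

Choose an interval $[t,t+3\delta]\subset(\sigma(z,A),\sigma(A,z))$ that contains none of the numbers $\sigma(u,A)$, $u\in\mathcal N$. For the point $u$ reached from $y$, either $\sigma(u,A)<t$, or $\sigma(u,A)>t+3\delta$. In the second case $\sigma(y,z)>t+3\delta$ by (6). So every $y\in Z$ has a $(t+3\delta)$-path to one of finitely many points at which $\sigma(\cdot,A)<t$.

Surround these points by balls on which that inequality persists. By (8), the orbit enters one of the balls during $[t+\delta,t+2\delta]$, except with probability $e^{-C/\eta}$. By (∗), it then cannot end in $T$.

(b) Say that $A_j$ *beats* $A_i$ if $\sigma_{ij}>\sigma_{ji}$. Suppose $A_j$ beats $A_i$ and $A_k$ beats $A_j$, and put $r=\min(\sigma_{ij},\sigma_{jk})\le\sigma_{ik}$. Assume $\sigma_{ki}\ge r$. Then (6) gives both $\sigma_{ji}\ge r$ and $\sigma_{kj}\ge r$, which contradicts one of the two suppositions. So $A_k$ beats $A_i$.

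Beating is therefore a strict partial order, and the winners are its maximal elements. This proves existence, and uniqueness in the absence of ties. It also shows that a unique winner $A=A_j$ beats every other attractor.

Choose $\delta=S/k$, with $k$ an integer, so that $\sigma_{lj}\ge\sigma_{jl}+4\delta$ for all $l\ne j$. Any point $y$ has $\sigma(y,A_l)=\infty$ for some $l$, because the basins are dense. If $l\neq j$, then (6) gives $\sigma(y,A)\ge\sigma_{lj}$ and $\sigma(A,y)\le\sigma_{jl}$. In all cases,

$$\sigma(y,A)\ge\sigma(A,y)+4\delta. \tag{9}$$

Let $E_i$ be the event that $\sigma(A,z_n)>i\delta$ at all stages $s_n\ge(i+2)\delta$. The event $E_0$ is certain. On $E_i$, (9) gives $\sigma(z_n,A)\ge(i+4)\delta$ at those stages. By (8), apart from an event of probability $e^{-C/\eta}$, the orbit then enters a small ball about $a\in A$ during $[(i+2)\delta,(i+3)\delta]$. We take the ball so small that $\sigma(A,\cdot)>S$ on it. For $i<k$, (∗) now gives $E_{i+1}$. Finally, $E_k$ implies that the orbit ends in $T$. ∎

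We turn to the size of the exponentially small probabilities. The *class* of $z$ at stage $s$ is the bounded open set

$$\mathcal C_s(z)=\{y:\sigma(z,y)>s,\ \sigma(y,z)>s\},$$

which corresponds to a control set in the sense of [12]. Its *escape rate* is

$$\kappa_s(z)=-\limsup_{n\to\infty}\frac1n\ln P_s^n(z,\mathcal C_s(z))\in[0,\infty].$$

Lemma 1 gives

$$\kappa_t(z)\le\kappa_s(z)+c\ln(s/t)\qquad(t<s). \tag{10}$$

In particular, $\kappa_s(z)$ is measurable in $s$.

Fix $a\in A$. An *itinerary* to $A$ is a step function $\zeta:(0,\infty)\to\mathbb R^N$ with finitely many jumps and final value $a$, such that $\sigma(\zeta(s^-),\zeta(s^+))>s$ at each jump $s$. Define

$$I(A)=\inf_\zeta\int_0^\infty\kappa_s(\zeta(s))\,ds. \tag{11}$$

This number depends only on $F$, $A$ and the noise law.

**Theorem 2.** *Assume (H1)–(H3). For every attractor $A$, in the limit,*

$$\frac v\epsilon\ln\mathcal P(A)\longrightarrow-I(A),\qquad 0\le I(A)\le cS. \tag{12}$$

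*Moreover, $I(A)=0$ if and only if $\sigma(z,A)\ge\sigma(A,z)$ for all $z$. In the setting of Theorem 1(b), this holds if and only if $A$ is a winner.*

No assumption is made in (12) on the dynamics of $F$ away from $A$, so infinitely many attractors are allowed. The proof needs one more lemma.

**Lemma 3.** *Let $t<t'$, $\kappa_{t'}(y)<\infty$ and $0<\lambda<(t/t')^ce^{-\kappa_{t'}(y)}$. For every small ball $O$ about $y$ there is a bounded function $h\ge1_O$ such that $P_th\ge\lambda h$, and $\sigma(z,y)>t$ wherever $h(z)>0$.*

*Proof.* The class $\mathcal C=\mathcal C_{t'}(y)$ is nonempty, so $\sigma(y,y)>t'$. If $O$ is small, every $z\in O$ has $\sigma(z,y)>t$ and, by Lemma 1, $P_t(z,\cdot)\ge(t/t')^cP_{t'}(y,\cdot)$. Apply Lemma 2 with $Z=\mathcal C$. For each $n\ge1$ there is then an $l\le L$ such that

$$P_t^{n+l}(z,O)\ge(t/t')^{cn}\,(\pi/L)\,P_{t'}^n(y,\mathcal C)\qquad\text{for all }z\in O.$$

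For a suitable large $n$ the right side exceeds $\lambda^n$. With $R=n+l$ we get $P_t^R1_O\ge\lambda^R1_O$. Put $h=\sum_{0\le j<R}\lambda^{-j}P_t^j1_O$. Then

$$P_th=\lambda\,(h-1_O+\lambda^{-R}P_t^R1_O)\ge\lambda h.$$

If $h(z)>0$, then $z$ lies in $O$ or has a $t$-path to $O$, so $\sigma(z,y)>t$. ∎

*Proof of Theorem 2.* For $s\ge S$, all points reachable from $a$ lie in $T$ and lead back to $a$. So $\kappa_s(a)=0$. The constant itinerary and (10) give $I(A)\le\int_0^Sc\ln(S/s)\,ds=cS$.

*Upper bound on $\mathcal P(A)$.* Let $\delta=S/k$ and $t_i=i\delta$. For $1\le i\le k$, let block $i$ consist of the times with $t_i+\delta\le s_n<t_i+2\delta$. From block 1 on, the orbit lies in a fixed ball. Divide the ball into $M$ cells $D$, and mark a point $z_D$ in each. If the cells are small enough, two properties hold in the limit:

1. A step taken in block $i$ or a later block remains a $t_i$-step when each endpoint is moved within its cell.
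2. For $n$ in block $i$ and $z\in D$, the measure $Q_n(z,\cdot)$ is at most $\beta_i=(1+3/i)^c$ times each of $P_{t_i}(z,\cdot)$ and $P_{t_i}(z_D,\cdot)$. This follows from Lemma 1.

Suppose the orbit is in $D$ at times $n$ and $n+l$ of block $i$, with $l\ge1$. By the first property, $z_{n+l}\in\mathcal C_{t_i}(z_D)$. By the second, the conditional probability of such a return is at most

$$\beta_i^l\,P_{t_i}^l(z_D,\mathcal C_{t_i}(z_D))\le C\beta_i^l\,e^{-l(\kappa_{iD}-\delta)},\qquad \kappa_{iD}=\min\{\kappa_{t_i}(z_D),\,I(A)/\delta\}.$$

Any path through the block splits into at most $M$ returns and $M$ single steps. To split it, go to the last visit to the current cell, take one step, and repeat. The cells and times can be chosen in $O(\eta^{-M})$ ways.

Let $D_i$ be a cell visited in block $i$ with the least value of $\kappa_{iD}$. Given the past, the probability that $D_i$ is a specified cell $D$ is therefore at most

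$$C\eta^{-M}\exp\{-(\delta/\eta)(\kappa_{iD}-\delta-\ln\beta_i)\}. \tag{13}$$

Now suppose the orbit ends in $T$. By the first property and (∗), there is a $t_i$-path from $z_{D_i}$ to $z_{D_{i+1}}$, and an $S$-path from $z_{D_k}$ to $a$. So the function equal to $z_{D_i}$ on $(t_{i-1},t_i]$, and to $a$ after $S$, is an itinerary. Since $\int_{t_{i-1}}^{t_i}\ln(t_i/s)\,ds\le\delta/i$, (10) gives

$$\delta\sum_i\kappa_{iD_i}\ge I(A)-c\delta\sum_i\frac1i.$$

If some $\kappa_{iD_i}$ equals the cutoff $I(A)/\delta$, this inequality is immediate. Multiply the bounds (13), and sum over the at most $M^k$ sequences $(D_i)$. The result is

$$\limsup\eta\ln\mathcal P(A)\le-I(A)+O(\delta\ln(1/\delta)).$$

Let $\delta\to0$.

*Lower bound on $\mathcal P(A)$.* Fix an itinerary $\zeta$ for which the integral in (11) is finite. We may assume it has no jump after $S$, since later jumps can be replaced by a jump to $a$ at $S$. Take $\delta$ small and an integer $k$ with $2S<k\delta<5S/2$.

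For $1\le i\le k$, let block $i$ now consist of the times with $i\delta\le s_n<(i+1)\delta$, and put $t_i=(i+3)\delta$. Choose $t_i'\in(t_i,t_i+\delta)$, not a jump, such that $y_i=\zeta(t_i')$ satisfies

$$\delta\,\kappa_{t_i'}(y_i)\le\int_{t_i}^{t_i+\delta}\kappa_s(\zeta(s))\,ds.$$

Then $\sigma(y_i,y_{i+1})>t_i$. This follows from the jump condition if $y_{i+1}\ne y_i$, and from $\kappa_{t_i'}(y_i)<\infty$ otherwise. Also $y_k=a$.

Apply Lemma 3 at $y_i$ with $\lambda_i=(t_i/t_i')^c\exp\{-\kappa_{t_i'}(y_i)-\delta\}$. This gives $O_i$ and $h_i$, and we take $O_k\subset T$. By (7), for $n$ in block $i$,

$$\mathbb E\,h_i(z_{n+1})\ge(1+4/i)^{-c}\exp\{-\kappa_{t_i'}(y_i)-\delta\}\;\mathbb E\,h_i(z_n). \tag{14}$$

Let $n$ be the first time after block $i$. Wherever $h_i(z_n)>0$ we have $\sigma(z_n,y_{i+1})>t_i$, while the stage is only about $t_i-2\delta$. Lemma 2 and (7) therefore give a deterministic $l\le L$ with

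$$\mathbb E\,h_{i+1}(z_{n+l})\ge\Pr\{z_{n+l}\in O_{i+1}\}\ge C^{-1}\,\mathbb E\,h_i(z_n).$$

In the same way, the orbit is in $O_1$ with probability at least $C^{-1}$ at some time near the start of block 1. Indeed, $\zeta$ takes finitely many values, so (6) gives $\sigma(\cdot,y_1)\ge3\delta$ for small $\delta$.

Chain these estimates until the orbit reaches $O_k$. By (∗), it then remains in $T$. Hence

$$\liminf\eta\ln\mathcal P(A)\ge-\int_0^\infty\kappa_s(\zeta(s))\,ds-O(\delta\ln(1/\delta)).$$

Letting $\delta\to0$ and taking the infimum over $\zeta$ proves (12).

*Vanishing of $I$.* Suppose $\sigma(z,A)\ge\sigma(A,z)$ for all $z$. Then every point reachable from $a$ at stage $s$ lies in $\mathcal C_s(a)$. So $\kappa_s(a)=0$ for all $s$, and $I(A)=0$. Otherwise $I(A)>0$, by Theorem 1(a) and (12). A winner satisfies the condition by the derivation of (9) with $\delta=0$. Any other attractor violates it. ∎

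Since $I(A)$ is finite, Theorem 2 also proves the unpredictability asserted in [3]. If $v/\epsilon$ is held at a small fixed value, the probability of each given attractor stays bounded away from zero as $\epsilon\to0$. When $f=G$, the proofs also apply at fixed $\epsilon$ as $v\to0$, provided $\bar\mu\ge3S\epsilon$, because $e_n\to0$ then requires only $\eta\to0$.

We can now assess (1). Suppose there are two attractors as in Theorem 1(b), and that $A$ beats $B$. The escape rate of a point of $B$ vanishes outside $[\sigma(A,B),\sigma(B,A)]$. The constant itinerary therefore gives exactly the exponent in (1), with $\lambda_{BA}$ read as this escape rate. At exponential order, (1) is thus a lower bound on $b$. It is exact if, at each stage, no point from which $B$ is reachable has a smaller escape rate.

Without that condition, (1) can fail badly. Take $N=1$, uniform noise on $(-1,1)$, and $0<\alpha<1/10$. Let

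$$F(z)=\begin{cases}0,&z\le4,\\5,&4+\alpha\le z\le10,\ \text{ or }z=20,\\20,&z\ge10+\alpha\text{ and }|z-20|\ge\alpha,\end{cases}$$

with linear interpolation elsewhere. Put $f=G=\mu F(x/\mu)$ for $\mu>0$, and $f=G=0$ for $\mu\le0$. Then (H1)–(H3) hold. The sloping pieces have slopes of modulus greater than 2, so every interval eventually meets a plateau. Hence $A=\{0\}$ and $B=\{5\}$ are the only attractors, and the union of their basins is dense. Since $\sigma(A,B)\le1/4$ and $\sigma(B,A)\ge1$, the winner is $A$.

For $1/4<s<1/2$, each step of a frozen orbit started at $5$ lands below $4$ with probability at least $1/4$, and there is no return. So $\int\kappa_s(5)\,ds\ge\frac14\ln\frac43$.

Now consider waiting at $y=20.25$ until $s=2$ and then jumping to $5$. The jump is allowed because $F^2(y)=5$. For $s<1/9$ every point leads to $y$, so $\kappa_s(y)=0$. For $1/9\le s\le2$, each step stays on the upper plateau with probability $1-\alpha s$, so $\kappa_s(y)\le-\ln(1-\alpha s)$. For $s>2$ we have $\kappa_s(5)=0$. Therefore

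$$0<I(B)\le5\alpha.$$

As $\alpha\to0$, the exponent in (1) exceeds the true one by an arbitrarily large factor. The optimal orbits wait on a transient that the noise makes long-lived.

Finally, we apply the selection rule by hand to the example (3), with uniform noise on $U=(-1,1)^2$. The $s$-paths correspond to the sequences

$$x_{n+1}=\tau(x_n)x_n-0.3x_{n-1}+1+w_{n+1},\qquad |w_n|<2/s.$$

There is a saddle fixed point $X$ at $x=1/3.3$. There is also a stable period three orbit $A_3$ with $x=(730,-800,-170)/609$, whose Jacobian over one period has trace $-0.8$ and determinant $0.027$.

Consider first the linearization about $A_3$. The response at $-170/609$ to a kick $j$ steps earlier is $r_j$, where

$$r_0,\dots,r_5=1,\ 0.7,\ -1.7,\ -1.4,\ -0.47,\ 1.36,\qquad r_{j+6}=-0.8r_{j+3}-0.027r_j.$$

By induction, $r_{j+3}/r_j\le-0.1$. Summing the recurrence then gives $\sum|r_j|=3.91/0.227$.

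Take $s=124$ and $W=2/124$, and let $\Delta_0,\Delta_1,\Delta_2$ be the suprema of the linear deviations at the three points. Then $\Delta_2\le W\sum|r_j|<0.278$. The linearized equation gives

$$\Delta_0\le0.7\Delta_2+0.3\Delta_1+W,\qquad 0.7\Delta_1\le\Delta_2+0.3\Delta_0+W.$$

So $\Delta_0<0.4$ and $\Delta_1<0.6$. No point crosses the border, so the linearization is exact, and $X$ is never reached. Thus $\sigma(A_3,X)\le124$.

In the other direction, put $\nu=-1-\sqrt{0.7}$. The noiseless orbit $x_n=(1-\nu^{n+1})/3.3$, $n\le-1$, comes from $X$ and ends with $x_{-2}=0.4680\ldots$ and $x_{-1}=0$. Continue it by

$$0.875,\ -0.765,\ 0.187,\ 0.87,\ -0.81,\ 0.16,\ 0.935,\ -0.93,\ 0.07,\ 1.15,\ -\tfrac{800}{609},\ -\tfrac{170}{609}.$$

Substitution shows that every $|w_n|<0.016$, and the path ends on $A_3$. Thus $\sigma(X,A_3)>125$.

By Theorem 2, any attractor containing $X$ has $0<I<\infty$. Suppose that the chaotic attractor observed in [3] contains $X$, and that its basin and that of $A_3$ are together dense, which we have not proved. Then $A_3$ is the unique winner, in agreement with the simulations reported there.

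In conclusion, under (H1)–(H3) the outcome of a slow sweep obeys the exponential law (12), with the exponent (11). When finitely many attractors have jointly dense basins, one of them is reached with exponentially small chance of failure exactly when the threshold comparison has a unique winner. We have not shown that ties are exceptional within the two-piece canonical form. Our example in which (1) fails uses several borders. Noise with nonconvex support, and bifurcations that violate (H2), are not covered.
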